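\documentclass[leqno,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ZG}[1]{\mathfrak{Z}_{#1}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Shm}{\operatorname{Sh}_{\operatorname{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Shintani functions, triangular matrices,\\ and finite multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

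\begin{abstract}
Kobayashi proved that, for real reductive algebraic groups $G\supset G'$, the spaces of Shintani functions, of symmetry breaking operators and of invariant bilinear forms are always finite-dimensional if and only if $PP'$ is open for some minimal parabolic subgroups $P$ and $P'$. We give a short proof. The upper estimate is read off from the first non-vanishing derivative at one point, and comes down to the fact that the diagonal entries of a triangular matrix are its eigenvalues. The lower estimate uses Baire's theorem and the concentration of a measure on the flag variety. The proof also bounds the dimension of the Shintani spaces independently of the infinitesimal characters.
\end{abstract}

\noindent{\bf MSC 2020:} primary 22E46; secondary 11F70, 14M27, 43A85.

\tableofcontents

\section{Introduction}

This article gives an elementary proof of Kobayashi's geometric criterion for the finite-dimensionality of Archimedean Shintani spaces, in the full form of twelve equivalent conditions \cite[Theorems 1.2 and 4.1]{K}.

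Let $G\supset G'$ be real reductive algebraic groups with Lie algebras $\fr g\supset\fr g'$ and maximal compact subgroups $K\supset K'$. The formulas
\[
(L_Yf)(g)=\frac{d}{ds}\Big|_{s=0}f(\exp(-sY)g),\qquad
(R_Yf)(g)=\frac{d}{ds}\Big|_{s=0}f(g\exp sY)
\]
define two actions of $U(\fr g_\C)$ on $C^\infty(G)$. Put $\ZG G=U(\fr g_\C)^G$. We write $\chi_\lambda$ for the characters of $\ZG G$, and $\chi_{\rho_{\fr g}}$ for that of the trivial representation. The parameter $\lambda$ serves only as a label. We use the same notation for $G'$.

\begin{definition}[Murase--Sugano \cite{MS}]
The \emph{Shintani space} $\Sh(\lambda,\nu)$ consists of the left $K'$-invariant, right $K$-invariant functions $f\in C^\infty(G)$ with
\[
R_uf=\chi_\lambda(u)f\quad(u\in\ZG G),\qquad
L_vf=\chi_\nu(v)f\quad(v\in\ZG{G'}).
\]
\end{definition}

\begin{theorem}[Kobayashi; see Theorem \ref{thm:twelve}]\label{thm:A}
Each of the following properties of $(G,G')$ implies the others.
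\begin{enumerate}
\item[\rm(i)] Every Shintani space $\Sh(\lambda,\nu)$ has finite dimension.
\item[\rm(ii)] $\dim\Hom_{G'}(\pi^\infty,\tau^\infty)<\infty$ for all admissible smooth representations $\pi^\infty$ of $G$ and $\tau^\infty$ of $G'$.
\item[\rm(iii)] $\dim\Hom_{G'}(\pi^\infty\otimes\tau^\infty,\C)<\infty$ for all such $\pi^\infty$ and $\tau^\infty$.
\item[\rm(iv)] {\rm(PP)} The product $PP'$ is open in $G$ for some minimal parabolic subgroups $P\subset G$ and $P'\subset G'$.
\end{enumerate}
\end{theorem}

The proof yields an explicit estimate.

\begin{theorem}\label{thm:B}
Realize $G\times G'$ in $GL(n,\R)$, and let $r$ be its real rank. If {\rm(PP)} holds, then $\dim\Sh(\lambda,\nu)\le n^r$ for all $(\lambda,\nu)$.
\end{theorem}

Both directions of Theorem \ref{thm:A} come from moving the maximal compact subgroup to infinity along a one-parameter group.

\begin{itemize}
\item Its Lie algebra tends to $\fr m+\fr n$, whose orthogonal complement consists of triangular matrices. Under (PP), this bounds the order to which a non-zero solution can vanish at a suitable point.
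\item Its invariant measure on the flag variety tends to a point mass. If (PP) fails, this shows that infinitely many invariant open sets give linearly independent solutions.
\end{itemize}

We now describe the earlier proofs and what we take from them. In \cite{K}, the upper estimate is deduced from the finite multiplicity theorem of Kobayashi--Oshima \cite{KO}, which rests on hyperfunction boundary values. For invariant functionals on smooth representations, Kr\"otz--Schlichtkrull \cite{KS} gave a second proof, using the local structure theorem and asymptotic expansions.

The shortest route known to us is the algebraic one: for a generic choice of $K$, a Harish-Chandra module is finitely generated over a real spherical subalgebra. See \cite{AGKL} and \cite[Lemma 6.9]{KKS}. The decomposition of $U(\fr g_\C)$ behind this statement \cite[Lemma 5.5]{KS} is proved by induction, from a finiteness property of the Harish-Chandra homomorphism and a perturbation argument. Earlier, Yamashita \cite{Y} gave a criterion for finite generation in terms of associated varieties. To our recollection he also applied it to subalgebras $\fr h$ with $\fr h+\fr p=\fr g$.

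The principle of passing to symbols at a well-chosen base point belongs to these works, and the contraction of $\fr k$ to $\fr m+\fr n$ is classical. The simplification here is that all the structure theory is replaced by one computation with the characteristic polynomial (Lemma \ref{lem:ideal}). This is applied directly to derivatives, so that Shintani functions of arbitrary growth and representations are treated together. We do not appeal to the local structure theorem, the Harish-Chandra isomorphism, Chevalley's restriction theorem, the Casselman--Osborne lemma, associated varieties or the Nullstellensatz.

For the lower estimate we keep the plan of \cite{KO,K}, namely to integrate over disjoint invariant open sets. We obtain these sets by a standard category argument. Kostant's cyclicity theorem \cite{Kos}, used in \cite{K}, is replaced by the classical boundary-limit argument for Poisson integrals (cf.\ \cite{F}).

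Section \ref{sec:pre} lists the textbook facts that we use, and Section \ref{sec:twelve} states the twelve conditions. The upper estimate is proved in Section \ref{sec:upper} and the lower estimate in Section \ref{sec:lower}. Section \ref{sec:conc} comments on uniform boundedness.

\section{Preliminary results}\label{sec:pre}

\subsection{Reductive groups and the real flag variety}\label{subsec:flag}

By an \emph{algebraic group} we mean an open subgroup of the group of real points of a linear algebraic group over $\R$. It need not be connected. A reductive one, $G$, can be realized in $GL(n,\R)$ so that it is stable under transposition and $K=G\cap O(n)$; any given realization is conjugate to one of this kind \cite{Mo}. The group $K$ meets every component of $G$. Put $\theta Y=-{}^t Y$, and let $\fr g=\fr k\oplus\fr s$ be the Cartan decomposition. For the following facts see \cite[Chapters VI and VII]{Kn}.

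The minimal parabolic subalgebras of $\fr g$ form a compact manifold $X$, on which $K$ acts transitively. For any point $o=\fr p$ of $X$ we have
\[
\fr g=\theta\fr n\oplus\fr m\oplus\fr a\oplus\fr n,\qquad
\fr p=\fr m\oplus\fr a\oplus\fr n .
\]
Here $\fr a\subset\fr s$ is maximal abelian, $\fr m$ is its centralizer in $\fr k$, and $\fr n$ is the sum of the positive eigenspaces of $\operatorname{ad}Z$ for a regular element $Z\in\fr a$. The real rank of $G$ is $r=\dim\fr a$.

After an orthogonal change of basis, $\fr a$ is diagonal and the entries of $Z$ are in decreasing order. Then $\fr n$ is strictly upper triangular. The form $\tr(YY')$ is non-degenerate on $\fr g$, and
\begin{equation}\label{eq:perp}
(\fr m+\fr n)^\perp=\fr a+\fr n,\qquad \fr p^\perp=\fr n .
\end{equation}

Put $a_t=\exp tZ$, and choose a basis $\{Y_i\}$ of $\fr n$ with $[Z,Y_i]=\alpha_iY_i$, $\alpha_i>0$. Since $Y_i+\theta Y_i\in\fr k$,
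\begin{equation}\label{eq:k}
\fr m\subset\Ad(a_t)\fr k,\qquad
Y_i+e^{-2\alpha_it}\,\theta Y_i\in\Ad(a_t)\fr k .
\end{equation}
The open Bruhat cell $\exp(\theta\fr n)\cdot o$ has full measure in $X$. Hence
\begin{equation}\label{eq:contract}
\lim_{t\to\infty}a_t\,y=o\quad\text{for almost every }y\in X .
\end{equation}

\subsection{Admissible representations}\label{subsec:adm}

As in \cite{K}, \emph{admissible} means of finite length and with finite $K$-multiplicities. An \emph{admissible smooth representation} is the Fr\'echet space $\pi^\infty$ of smooth vectors of an admissible Banach representation $\pi$. The symbol $\Hom$ refers to continuous maps. For Hilbert representations, $\pi\otimes\tau$ is the Hilbert tensor product. We write $\tau^\vee$ for the contragredient, taken among Hilbert or among smooth representations as appropriate. A \emph{spherical} vector is a non-zero $K$-fixed one.

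We need two standard facts \cite[Chapters 3 and 4]{W}.
\begin{enumerate}
\item[(a)] The $K$-finite vectors of $\pi^\infty$ are dense, and the $K$-finite continuous functionals separate points. Both spaces are finitely generated $(\fr g,K)$-modules with finite $K$-multiplicities.
\item[(b)] The principal series representation $L^2(X,\Omega)$ on square-integrable densities and its contragredient $L^2(X)$ are admissible. Their smooth vectors are $C^\infty(X,\Omega)$ and $C^\infty(X)$.
\end{enumerate}

A continuous $G'$-homomorphism takes $G$-smooth vectors to $G'$-smooth vectors, and smooth vectors are dense. So for Hilbert representations $\pi$ of $G$ and $\tau$ of $G'$, restriction gives injections
\begin{equation}\label{eq:inj}
\begin{aligned}
\Hom_{G'}(\pi,\tau)&\hookrightarrow\Hom_{G'}(\pi^\infty,\tau^\infty),\\
\Hom_{G'}(\pi\otimes\tau,\C)&\hookrightarrow\Hom_{G'}(\pi^\infty\otimes\tau^\infty,\C).
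\end{aligned}
\end{equation}

\subsection{Moderate growth}

Put $\|g\|=\|g\oplus{}^tg^{-1}\|_{\operatorname{op}}$. A function $f\in\Sh(\lambda,\nu)$ has \emph{moderate growth} if there is $d$ such that $\|g\|^{-d}R_uf(g)$ is bounded for each $u\in U(\fr g_\C)$. These functions form a subspace $\Shm(\lambda,\nu)$.

\section{The finite-multiplicity criterion}\label{sec:twelve}

\subsection{Twelve equivalent conditions}

We follow the numbering of \cite[Theorem 4.1]{K}. All representations in the statement are admissible.

\begin{theorem}\label{thm:twelve}
For real reductive algebraic groups $G\supset G'$, conditions {\rm(i)--(xii)} are equivalent.
\begin{enumerate}
\item[\rm(i)] {\rm(PP)} holds.
\item[\rm(ii)] $\dim\Sh(\lambda,\nu)<\infty$ for all $(\lambda,\nu)$.
\item[\rm(iii)] $\dim\Shm(\lambda,\nu)<\infty$ for all $(\lambda,\nu)$.
\item[\rm(iv)] $\dim\Shm(\rho_{\fr g},\rho_{\fr g'})<\infty$.
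\item[\rm(v)] $\dim\Hom_{G'}(\pi^\infty,\tau^\infty)<\infty$ for all smooth $\pi^\infty,\tau^\infty$.
\item[\rm(vi)] The same, whenever $\pi^\infty$ and $(\tau^\infty)^\vee$ have cyclic spherical vectors.
\item[\rm(vii)] $\dim\Hom_{G'}(\pi,\tau)<\infty$ for all Hilbert $\pi,\tau$.
\item[\rm(viii)] The same, whenever $\pi$ and $\tau^\vee$ have cyclic spherical vectors.
\item[\rm(ix)] $\dim\Hom_{G'}(\pi^\infty\otimes\tau^\infty,\C)<\infty$ for all smooth $\pi^\infty,\tau^\infty$.
\item[\rm(x)] The same, whenever $\pi^\infty$ and $\tau^\infty$ have cyclic spherical vectors.
\item[\rm(xi)] $\dim\Hom_{G'}(\pi\otimes\tau,\C)<\infty$ for all Hilbert $\pi,\tau$.
\item[\rm(xii)] The same, whenever $\pi$ and $\tau$ have cyclic spherical vectors.
\end{enumerate}
\end{theorem}

\subsection{Plan of the proof}\label{subsec:plan}

We show that (i) implies (ii), (v) and (ix) in Proposition \ref{prop:upper}. By \eqref{eq:inj}, all the other conditions then follow. In Proposition \ref{prop:lower} we show that if (i) fails, then so do (iv), (vi), (viii), (x) and (xii), and hence all the others.

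As in \cite{K}, we work on the product group. Put
\[
\wt G=G\times G',\qquad \wt K=K\times K',\qquad H=\diag G' .
\]
The flag variety of $\wt G$ is $X\times X'$, and $\ZG{\wt G}=\ZG G\otimes\ZG{G'}$.

The set $PP'$ is open exactly when $\fr p+\fr p'=\fr g$, that is, when $(\fr p\oplus\fr p')+\fr h=\fr g\oplus\fr g'$. Therefore
\begin{equation}\label{eq:PP}
\text{(PP)}\iff H\text{ has an open orbit in }X\times X' .
\end{equation}

The formula $F(g,g')=f(g'^{-1}g)$ identifies $C^\infty(G)$ with $C^\infty(H\backslash\wt G)$. It turns the right action of $G$ and the left action of $G'$ into the right action of $\wt G$. Thus
\begin{equation}\label{eq:Sh}
\Sh(\lambda,\nu)\simeq
\{F\in C^\infty(H\backslash\wt G/\wt K):
R_zF=(\chi_\lambda\otimes\chi_\nu)(z)F\ \ (z\in\ZG{\wt G})\}.
\end{equation}

\section{Real spherical spaces and the order of vanishing}\label{sec:upper}

In Sections \ref{subsec:ideal} and \ref{subsec:jet}, $G\subset GL(n,\R)$ is any real reductive algebraic group, and $H$ is a closed subgroup with an open orbit in $X$. We take the base point $o=\fr p$ in that orbit, so that
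\begin{equation}\label{eq:open}
\fr h+\fr p=\fr g .
\end{equation}

\subsection{Triangular matrices}\label{subsec:ideal}

Using the trace form, we regard $S=S(\fr g_\C)=\bigoplus_dS^d$ as the ring of polynomial functions on $\fr g$. Define $G$-invariant elements $c_j\in S^j$ by
\[
\det(\zeta-Y)=\zeta^n+c_1(Y)\zeta^{n-1}+\dots+c_n(Y).
\]

\begin{lemma}\label{lem:ideal}
There is $x\in G$ such that the ideal $J\subset S$ generated by $\fr k$, $\Ad(x^{-1})\fr h$ and $c_1,\dots,c_n$ has codimension at most $n^r$.
\end{lemma}

\begin{proof}
For $t\in[0,\infty]$, let $J_t$ be the homogeneous ideal generated by
\[
\fr h,\qquad \fr m,\qquad Y_i+e^{-2\alpha_it}\,\theta Y_i,\qquad c_1,\dots,c_n .
\]
By \eqref{eq:k}, the choice $x=a_t$ gives $J_t\subset\Ad(x)J$. So it suffices to bound the codimension of $J_t$ for one finite $t$.

First take $t=\infty$. Then $S/J_\infty$ is the ring of polynomials on $W=(\fr h+\fr m+\fr n)^\perp$, modulo the $c_j$. By \eqref{eq:perp} and \eqref{eq:open},
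\[
W\subset\fr a+\fr n,\qquad W\cap\fr n\subset(\fr h+\fr p)^\perp=0 .
\]
Thus $W$ has dimension at most $r$, and consists of triangular matrices determined by their diagonal entries $\xi_1,\dots,\xi_n$. Hence at most $r$ of the $\xi_i$ serve as linear coordinates on $W$. Each $\xi_i$ is an eigenvalue, so
\[
\xi_i^n=-c_1\xi_i^{n-1}-\dots-c_n=0\quad\text{in }S/J_\infty .
\]
It follows that $S/J_\infty$ has dimension at most $n^r$ and vanishes in degree $d_0=r(n-1)+1$.

For each $d$, the space $J_t\cap S^d$ is spanned by finitely many vectors that depend continuously on $t\in[0,\infty]$. Rank is lower semicontinuous, so for large finite $t$ we have
\[
\dim(J_t\cap S^d)\ge\dim(J_\infty\cap S^d)\qquad(0\le d\le d_0).
\]
In particular $J_t$ contains $S^{d_0}$, and so contains all higher degrees. Hence $\dim S/J_t\le\dim S/J_\infty\le n^r$.
\end{proof}

\subsection{The first non-vanishing derivative}\label{subsec:jet}

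\begin{proposition}\label{prop:jet}
Let $E$ be a finite-dimensional representation of $K$ with a commuting action of $\ZG G$. Let $\mathcal S$ be the space of linear maps $\Phi:E\to C^\infty(H\backslash G)$ that commute with $K$ and $\ZG G$, which act on functions from the right. Then
\[
\dim\mathcal S\le n^r\dim E .
\]
\end{proposition}

\begin{proof}
Take $x$ and $J$ from Lemma \ref{lem:ideal}. For $\Phi\in\mathcal S$ put
\[
\langle u,e\rangle_\Phi=(R_u\Phi(e))(x)\qquad(u\in U(\fr g_\C),\ e\in E).
\]
The functions $R_u\Phi(e)$ are left $H$-invariant, and $\Phi$ is equivariant. Hence
\begin{align}
\langle Yu,e\rangle_\Phi&=0&&(Y\in\Ad(x^{-1})\fr h),\label{eq:left}\\
\langle uv,e\rangle_\Phi&=\langle u,ve\rangle_\Phi&&(v\in\fr k\text{ or }v\in\ZG G).\label{eq:right}
\end{align}

Let $U_d$ be the standard filtration of $U(\fr g_\C)$, with $U_{-1}=0$, and put
\[
\mathcal S_d=\{\Phi\in\mathcal S:\langle U_{d-1},E\rangle_\Phi=0\}.
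\]
For $\Phi\in\mathcal S_d$ the pairing descends to $S^d\times E$, where $S^d=U_d/U_{d-1}$. It is zero there exactly when $\Phi\in\mathcal S_{d+1}$.

This pairing annihilates $J\cap S^d$. For multiples of $\Ad(x^{-1})\fr h$, use \eqref{eq:left}. For multiples of $\fr k$ or of $c_j$, use \eqref{eq:right}, whose right side involves fewer than $d$ derivatives. Here $c_j$ is represented by its symmetrization, which lies in $\ZG G\cap U_j$. Consequently
\[
\dim\mathcal S_d/\mathcal S_{d+1}\le\dim E\cdot\dim S^d/(J\cap S^d).
\]
Summing over $d$, we see that it remains to prove $\bigcap_d\mathcal S_d=0$.

Choose bases $\{A_i\}$ of $\fr k$ and $\{B_j\}$ of $\fr s$ that are orthonormal for $\tr(Y\,{}^tY')$. The Casimir element $C=\sum B_j^2-\sum A_i^2$ lies in $\ZG G$. So
\[
\Delta=\sum B_j^2+\sum A_i^2=C+2\sum A_i^2
\]
acts on $E$, compatibly with $\Phi$. If $q$ is its characteristic polynomial on $E$, then $q(R_\Delta)\Phi(e)=0$. Smooth solutions of an elliptic equation with real analytic coefficients are real analytic \cite[Theorem 8.6.1]{Ho}, so each $\Phi(e)$ is real analytic.

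If $\Phi\in\bigcap_d\mathcal S_d$, then every $\Phi(e)$ vanishes to infinite order at $x$, and therefore on the component of $x$. Since $\Phi$ commutes with $K$, and $K$ meets every component, $\Phi=0$.
\end{proof}

\subsection{The upper estimate}

We return to the notation of Section \ref{subsec:plan}.

\begin{proposition}\label{prop:upper}
If {\rm(PP)} holds, then so do the estimate of Theorem \ref{thm:B} and conditions {\rm(ii)}, {\rm(v)} and {\rm(ix)} of Theorem \ref{thm:twelve}.
\end{proposition}

\begin{proof}
By \eqref{eq:PP}, Proposition \ref{prop:jet} applies to $(\wt G,H)$. Take $E=\C$, with $\wt K$ acting trivially and $\ZG{\wt G}$ acting by $\chi_\lambda\otimes\chi_\nu$. By \eqref{eq:Sh} we obtain Theorem \ref{thm:B} and (ii).

Let $V$ be the space of $K$-finite vectors of $\pi^\infty$. For (ix), let $V'$ be the space of $K'$-finite vectors of $\tau^\infty$, and let $b$ be an invariant bilinear form. For (v), let $V'$ be the space of $K'$-finite continuous functionals on $\tau^\infty$, and put $b(v,w)=w(Tv)$ for a symmetry breaking operator $T$.

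In both cases $b$ is a $(\fr g',K')$-invariant form on $\pi^\infty\times V'$, continuous in the first variable. Therefore
\[
\Phi_b(v\otimes w)(g,g')=b(\pi^\infty(g'^{-1}g)v,\,w)
\]
defines a $(\fr g\oplus\fr g',\wt K)$-homomorphism $V\otimes V'\to C^\infty(H\backslash\wt G)$. By fact (a) of Section \ref{subsec:adm}, it determines the original form or operator. By the same fact, $V\otimes V'$ is generated by a finite sum $E$ of $\wt K$-isotypic components. The space $E$ is finite-dimensional and stable under $\ZG{\wt G}$. Thus $b\mapsto\Phi_b|_E$ embeds the space in (v) or (ix) into the finite-dimensional space $\mathcal S$ of Proposition \ref{prop:jet}.
\end{proof}

\section{Construction of Shintani functions and symmetry breaking operators}\label{sec:lower}

In Sections \ref{subsec:baire} and \ref{subsec:cyclic}, $G$ is again any real reductive algebraic group.

\subsection{Invariant open sets}\label{subsec:baire}

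\begin{lemma}[cf.\ {\cite[Lemma 3.5]{KO}}]\label{lem:baire}
If an algebraic subgroup $H$ has no open orbit in $X$, then $X$ contains infinitely many disjoint non-empty $H$-invariant open sets.
\end{lemma}

\begin{proof}
Each orbit is semialgebraic of dimension less than $\dim X$. Taking the closure of a semialgebraic set preserves its dimension \cite[Sections 2.2 and 2.8]{BCR}. So each orbit is nowhere dense.

Let $O$ be a non-empty invariant open set, and let $\{D_i\}$ be a countable base of non-empty open subsets of $O$. If every $HD_i$ were dense in $O$, Baire's theorem would give a point of $\bigcap_iHD_i$. Its orbit would be dense in $O$, which is impossible. Hence some $O_1=HD_i$ is not dense in $O$. Start with $O=X$, and repeat the argument with $O\setminus\overline{O_1}$ in place of $O$.
\end{proof}

\subsection{The invariant probability density}\label{subsec:cyclic}

Let $\mu$ be the $K$-invariant probability density on $X$. The group $G$ acts on densities by push-forward.

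\begin{lemma}\label{lem:cyclic}
\begin{enumerate}
\item[\rm1)] $z\mu=\chi_{\rho_{\fr g}}(z)\mu$ for all $z\in\ZG G$.
\item[\rm2)] If a distribution $\varphi$ on $X$ satisfies $\langle\varphi,g\mu\rangle=0$ for all $g\in G$, then $\varphi=0$. Hence $\mu$ is cyclic in $C^\infty(X,\Omega)$ and in $L^2(X,\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The density $z\mu$ is $K$-invariant, so it is a multiple of $\mu$. Integration over $X$ is a $G$-homomorphism to the trivial representation, and this identifies the multiple.

2) Convolution with a smooth function on $K$ preserves the hypothesis. It also makes $\varphi$ smooth, because $K$ is transitive on $X$. Using an approximate identity, we may therefore assume that $\varphi$ is smooth. By \eqref{eq:contract} and dominated convergence,
\[
\varphi(g\,o)=\lim_{t\to\infty}\int_X\varphi(ga_ty)\,d\mu(y)
=\lim_{t\to\infty}\langle\varphi,ga_t\mu\rangle=0
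\]
for every $g\in G$. Cyclicity follows from the Hahn--Banach theorem.
\end{proof}

\subsection{The lower estimate}

\begin{proposition}\label{prop:lower}
If {\rm(PP)} fails, then conditions {\rm(iv)}, {\rm(vi)}, {\rm(viii)}, {\rm(x)} and {\rm(xii)} of Theorem \ref{thm:twelve} fail.
\end{proposition}

\begin{proof}
By \eqref{eq:PP} and Lemma \ref{lem:baire}, there are disjoint non-empty open sets $O_1,O_2,\dots$ in $X\times X'$ that are invariant under $H=\diag G'$. Put
\[
\pi=L^2(X,\Omega),\qquad \sigma=L^2(X',\Omega),\qquad
\pi\otimes\sigma=L^2(X\times X',\Omega).
\]
By fact (b) and Lemma \ref{lem:cyclic}, the representations $\pi$, $\sigma$, $\pi^\infty$ and $\sigma^\infty$ are admissible and have cyclic spherical vectors.

\emph{Bilinear forms.} The functionals $b_j(\omega)=\int_{O_j}\omega$ on $\pi\otimes\sigma$ are continuous, $H$-invariant and linearly independent. So (xii) fails, and by \eqref{eq:inj} so does (x).

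\emph{Symmetry breaking operators.} Put $\tau=\sigma^\vee=L^2(X')$. The formula $\langle T_jv,w\rangle=b_j(v\otimes w)$ defines linearly independent bounded $G'$-homomorphisms $T_j:\pi\to\tau$. Since $\tau^\vee=\sigma$ and $(\tau^\infty)^\vee=\sigma^\infty$, condition (viii) fails, and by \eqref{eq:inj} so does (vi).

\emph{Shintani functions.} Let $\wt\mu$ be the $\wt K$-invariant probability density on $X\times X'$, and put
\[
F_j(\gamma)=\int_{O_j}\gamma\wt\mu\qquad(\gamma\in\wt G).
\]
These functions are smooth, left $H$-invariant and right $\wt K$-invariant. For $u$ in the enveloping algebra of $\wt G$,
\[
R_uF_j(\gamma)=\int_{O_j}\gamma\,(u\wt\mu),
\qquad\text{so}\qquad
|R_uF_j(\gamma)|\le\int_{X\times X'}|u\wt\mu| .
\]
Apply Lemma \ref{lem:cyclic} to $\wt G$. By part 1), the bound above and \eqref{eq:Sh}, the functions $g\mapsto F_j(g,e)$ lie in $\Shm(\rho_{\fr g},\rho_{\fr g'})$. By part 2) they are linearly independent, because the indicator functions of the $O_j$ are. So (iv) fails.
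\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower} prove Theorem \ref{thm:twelve}, and with it Theorem \ref{thm:A}.

\section{Concluding remarks}\label{sec:conc}

\begin{remark}
By Theorems \ref{thm:A} and \ref{thm:B}, the dimensions of the Shintani spaces are uniformly bounded as soon as they are all finite. The uniform boundedness theorem in the introduction of the January 2014 arXiv version of \cite{K} states instead that a uniform bound for $\dim\Sh(\lambda,\nu)$ forces a product $BB'$ of Borel subgroups to be open in $G_\C$. That implication needs correction. For $(SU(3),SO(3))$ every Shintani function is constant, whereas $\dim B+\dim B'=7<8=\dim G_\C$. This does not affect the criterion \cite[Theorem D]{KO} for uniformly bounded multiplicities of irreducible representations.
\end{remark}

\begin{remark}
Proposition \ref{prop:jet} does not require $H$ to be reductive or algebraic. For any closed subgroup $H$ with an open orbit in $X$, it shows that a $K$-type $E$ occurs at most $n^r\dim E$ times in each $\ZG G$-eigenspace of $C^\infty(H\backslash G)$. The finiteness of these multiplicities is due to Kobayashi--Oshima \cite[Theorem 2.2]{KO}.
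\end{remark}

\end{document}
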